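# A short proof that Team-Fictitious Play reaches near team-Nash equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dönmez, Arslantaş and Sayin proved that Team-Fictitious Play and its independent variant almost surely reach near team-Nash equilibrium in zero-sum potential team games. We give a self-contained proof in three short steps, with a slightly better constant and one step-size hypothesis removed. It uses no epochs, couplings, continuous-time limits, derivatives, Lipschitz estimates or martingale convergence theorems.

## 1. The theorem

**The game.** There are $M$ teams. Agent $i$ has a finite action set $A^i$ and a payoff $u^i$. Team $m$ has members $\mathcal I^m$ and joint action set $X^m=\prod_{i\in\mathcal I^m}A^i$. Put $A=\prod_mX^m$ and $\Pi=\prod_m\Delta(X^m)$. We identify team actions with point masses, so that $A\subset\Pi$, and extend functions of team actions multilinearly.

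In a *zero-sum potential team game*, each team has a potential $\phi^m$: a unilateral deviation by $i\in\mathcal I^m$ changes $u^i$ and $\phi^m$ by the same amount. Moreover,
$$
\phi^m(a)=\sum_{\ell\ne m}\phi^{m\ell}(a^m,a^\ell),\qquad \sum_m\phi^m(a)=0\qquad(a\in A).\tag{1}
$$
Let $\bar\phi=\max_{m,\ell,a}|\phi^{m\ell}(a^m,a^\ell)|$. The *team-Nash gap* of $\pi\in\Pi$ is
$$
\mathrm{TNG}(\pi)=\sum_m\Big(\max_{\rho^m\in\Delta(X^m)}\phi^m(\rho^m,\pi^{-m})-\phi^m(\pi)\Big).
$$

**The dynamics.** Fix $\tau>0$, common initial beliefs $\pi_0\in\Pi$, and $a_{-1}\in A$. At stage $k\ge0$, some agents revise their actions and the rest repeat them.

- In *Team-FP*, one uniformly chosen member of each team revises.
- In *Independent Team-FP*, each agent revises independently with probability $\delta\in(0,1)$.

Each reviser $i\in\mathcal I^m$ independently draws $a_k^i$ with probabilities proportional to $\exp(u^i(\cdot,a_{k-1}^{-i},\pi_k^{-m})/\tau)$, where $a^{-i}_{k-1}$ lists the teammates' last actions. Then
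$$
\pi_{k+1}=(1-\alpha_k)\pi_k+\alpha_ka_k.\tag{2}
$$
The step sizes $\alpha_k\in[0,1]$ satisfy
$$
\alpha_k\to0,\qquad\sum_k\alpha_k=\infty,\qquad\alpha_k\le(1-\alpha_k)\alpha_{k-1}\quad(k\ge1).\tag{3}
$$

**The transition matrices.** Given the history before stage $k$, the action $a_k^m$ has law $P^m_{\pi_k}(a_{k-1}^m,\cdot)$, for a stochastic matrix $P^m_\pi$ that is continuous in $\pi$. This matrix is irreducible, since every one-agent change has positive probability. Let $\mu^m_\pi$ be its stationary law. Define the Gibbs law $\sigma^m_\pi$, with normalizing constant $Z^m_\pi$, and the discrepancy $D$ by
$$
\sigma_\pi^m(x)=\frac{\exp(\phi^m(x,\pi^{-m})/\tau)}{Z^m_\pi},\qquad D=\sup_{m,\pi}\|\mu_\pi^m-\sigma_\pi^m\|_1.
$$

By the potential property, a reviser samples from the conditional law of its own coordinate under $\sigma^m_\pi$, given the other coordinates. Resampling one coordinate in this way preserves $\sigma^m_\pi$. Hence **$D=0$ for Team-FP**, as is classical for log-linear learning [2].

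> **Theorem.** Under (3), both dynamics satisfy, almost surely,
> $$\limsup_{k\to\infty}\mathrm{TNG}(\pi_k)\le c:=\tau\log|A|+M(M-1)\,\bar\phi\,D.$$

**This implies the full main theorem of [1] (Theorem 4.2).** That theorem assumes (3), with the last condition written as $\alpha_k-\alpha_{k+1}\ge\alpha_k\alpha_{k+1}$. It also assumes $\sum_k\alpha_k^2<\infty$ and $\alpha_k/\alpha_{k+1}\to1$. Its bounds are $\tau\log|A|$ for Team-FP and $\tau\log|A|+M^2\bar\phi\,\Lambda(\delta,\epsilon)$ for Independent Team-FP.

There, $\epsilon>0$ is a lower bound on the revisers' choice probabilities. The function $\Lambda(\delta,\epsilon)$ is an upper bound, vanishing as $\delta\to0$, on the $\ell_1$ distance between the stationary laws of the two revision rules. So $D\le\Lambda(\delta,\epsilon)$ by the defining property of $\Lambda$. The existence of such a function is quoted in [1] from another paper. We prove it in Section 4.

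## 2. Previous proofs and what is new

**Known approaches.** The original proof [1] divides time into epochs and couples the play with a reference chain whose beliefs are frozen. It then applies the theory of stochastic approximation for differential inclusions [3].

This is the only published proof I know, and I could not search for later ones. I therefore also compare with the shorter route suggested by standard stochastic approximation with Markov noise [4], combined with a Lyapunov function for smoothed best responses [5].

| Task | Original proof | Standard Markov-noise route | This proof |
|---|---|---|---|
| Control the smoothed gap | Envelope theorem along a differential inclusion | Derivative along an ODE, or second-order Taylor bound | One inequality from linearity, with no remainder |
| Handle dependence between actions | Epochs, reference chain, coupling and mixing bounds | Poisson equation, Lipschitz estimates, weighted error series | Poisson equation, continuity only, unweighted averages |
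| Pass to the limit | Marchaud maps and chain-transitive sets | ODE method or (super)martingale convergence | The pathwise inequality $V_{k+1}\le(1-\alpha_k)V_k$ |

**What is new.** The simplification comes from two observations.

1. Evaluating the smoothed best response at the *next* belief gives a one-step inequality with no remainder. Its noise term is a function of $(\pi_{k+1},a_k)$, exactly the pair that determines the next transition.
2. The last condition in (3) turns a bound on the *unweighted* averages of this noise into a pathwise contraction. The probabilistic step therefore needs nothing about the step sizes except $\alpha_k\to0$.

**Credit for the ingredients.** The function $L$ below is used in [1] and is a variant of the one in [5]. Step 1 is the "be the leader" argument from online learning [6]. Step 2 uses the Poisson-equation decomposition familiar from [4] and from adaptive Monte Carlo [7]. Step 3 is a form of Abel summation, as in the classical comparison of weighted means [8]. Each is proved below in the form needed.

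## 3. Proof of the theorem

### Step 1. A one-step inequality

Define the bilinear form
$$
B(\rho,\pi)=\sum_m\sum_{\ell\ne m}\phi^{m\ell}(\rho^m,\pi^\ell).
$$
By (1), every $\pi\in\Pi$ satisfies $B(\pi,\pi)=0$ and $\mathrm{TNG}(\pi)=\max_{\rho\in\Pi}B(\rho,\pi)$. Let $H(\rho)\in[0,\log|A|]$ be the sum of the Shannon entropies of the $\rho^m$, and put
$$
L(\pi)=\max_{\rho\in\Pi}\{B(\rho,\pi)+\tau H(\rho)\}\ \ge\ \mathrm{TNG}(\pi).
$$
The expression in braces equals $\tau\sum_m[\log Z^m_\pi-\mathrm{KL}(\rho^m\|\sigma^m_\pi)]$, so it is maximized at $\sigma_\pi=(\sigma^m_\pi)_m$.

Take $\sigma=\sigma_{\pi_{k+1}}$. By (2) and linearity,
$$
L(\pi_{k+1})=(1-\alpha_k)\big[B(\sigma,\pi_k)+\tau H(\sigma)\big]+\alpha_k\big[B(\sigma,a_k)+\tau H(\sigma)\big].
$$
The first bracket is at most $L(\pi_k)$. Therefore
$$
L(\pi_{k+1})\le(1-\alpha_k)L(\pi_k)+\alpha_kg_k,\qquad g_k:=\tau\log|A|+B(\sigma_{\pi_{k+1}},a_k).\tag{4}
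$$

### Step 2. The long-run average of $g_k$ is at most $c$

We treat distributions as row vectors and functions as column vectors.

**Lemma.** Fix a team $\ell$ and a continuous map $\pi\mapsto f_\pi\in\mathbb R^{X^\ell}$. Almost surely,
$$
\frac1n\sum_{k=1}^n\big(f_{\pi_k}(a^\ell_{k-1})-\mu^\ell_{\pi_k}f_{\pi_k}\big)\to0.
$$

*Proof.* Drop the index $\ell$ and write $x_k=a_k^\ell$. Let $J$ be the all-ones matrix and $K_\pi=I-P_\pi+J$, so that $\mu_\pi K_\pi=\mathbf 1^\top$.

The matrix $K_\pi$ is invertible. Indeed, $K_\pi h=0$ gives $\mathbf 1^\top h=0$ and hence $h=P_\pi h$. The set where $h$ is maximal is then closed under transitions. By irreducibility $h$ is constant, and so $h=0$.

Thus $h_\pi=K_\pi^{-1}f_\pi$ is continuous on the compact set $\Pi$, hence bounded and uniformly continuous. Since $\mathbf 1^\top h_\pi=\mu_\pi f_\pi$, we have
$$
f_\pi-(\mu_\pi f_\pi)\mathbf 1=h_\pi-P_\pi h_\pi.
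$$
Writing $h_k=h_{\pi_k}$, the $k$th summand in the lemma is therefore
$$
\big[h_k(x_{k-1})-h_{k+1}(x_k)\big]+\big[h_{k+1}(x_k)-h_k(x_k)\big]+\big[h_k(x_k)-(P_{\pi_k}h_k)(x_{k-1})\big].\tag{5}
$$
The averages of each bracket tend to zero:

- The first bracket telescopes, and $h$ is bounded.
- The second tends to zero, since $\|\pi_{k+1}-\pi_k\|_\infty\le\alpha_k\to0$.
- The third is bounded and has mean zero given the history before stage $k$, which determines $\pi_k$. These terms are thus orthogonal, and the strong law for bounded orthogonal variables applies. ∎

(For completeness, here is that strong law. If $S_n$ is the $n$th partial sum of orthogonal variables bounded by $C$, then $\mathbb E\sum_j(S_{j^2}/j^2)^2\le\sum_jC^2/j^2<\infty$. So $S_{j^2}/j^2\to0$ almost surely. Since $|S_n-S_{j^2}|\le2jC$ for $j^2\le n<(j+1)^2$, also $S_n/n\to0$.)

Apply the lemma to $f_\pi(x)=\sum_{m\ne\ell}\phi^{m\ell}(\sigma_\pi^m,x)$ and sum over $\ell$. With $\mu_\pi=(\mu_\pi^\ell)_\ell$, this gives
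$$
\frac1n\sum_{k=1}^n\big(B(\sigma_{\pi_k},a_{k-1})-B(\sigma_{\pi_k},\mu_{\pi_k})\big)\to0\quad\text{almost surely}.
$$
Because $B(\sigma_\pi,\sigma_\pi)=0$, we have $B(\sigma_\pi,\mu_\pi)=B(\sigma_\pi,\mu_\pi-\sigma_\pi)\le M(M-1)\bar\phi D$. Hence
$$
\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}g_k\le c\quad\text{almost surely}.\tag{6}
$$

### Step 3. A pathwise contraction

Fix a sample path satisfying (6), and any $b>c$. Then $\sum_{j<k}(b-g_j)\to+\infty$, so we can choose a number $R_0$ such that
$$
R_k:=R_0+\sum_{j<k}(b-g_j)\ge0\quad\text{for all }k.
$$
For $k\ge1$, put $V_k=L(\pi_k)-b+\alpha_{k-1}R_k$. Using first (4) and then the last condition in (3),
$$
V_{k+1}\le(1-\alpha_k)\big(L(\pi_k)-b\big)+\alpha_kR_k\le(1-\alpha_k)V_k.
$$
Since $\sum_k\alpha_k=\infty$, it follows that
$$
\mathrm{TNG}(\pi_n)-b\le V_n\le V_1\prod_{k=1}^{n-1}(1-\alpha_k)\longrightarrow0.
$$
As $b>c$ was arbitrary, the theorem is proved. ∎

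## 4. An explicit choice of $\Lambda$

The theorem already gives the bound of [1] for every admissible $\Lambda$. To avoid relying on a cited lemma for the existence of one, we construct it.

Let $N$ be the largest team size. Let $\epsilon>0$ be a lower bound on all revisers' choice probabilities. For example, $\epsilon=e^{-2(M-1)\bar\phi/\tau}/\max_i|A^i|$ works.

**Proposition.** For Independent Team-FP, $D\le2N^2(N/\epsilon)^N\delta$.

*Proof.* Fix a team of size $d$ and a belief $\pi$, and drop both from the notation. Let $G$ be the Team-FP matrix, so that $\sigma G=\sigma$.

Condition the independent rule on at least one agent revising. This removes a multiple of $I$ from its matrix and rescales the rest, so $\mu$ remains stationary. The resulting matrix is $(1-\theta)G+\theta Q$, where $Q$ is stochastic and $\theta$ is the conditional probability that at least two agents revise. Conditioning on the lowest-indexed reviser shows that $\theta\le d\delta$. Thus
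$$
\|\mu-\mu G\|_1=\theta\|\mu Q-\mu G\|_1\le2d\delta,\qquad\text{and so}\qquad\|\mu-\mu G^d\|_1\le2d^2\delta.
$$

Every entry of $G^d$ is at least $\eta=(\epsilon/d)^d$, since the agents can revise in order to any prescribed actions. The vector $v=\mu-\sigma$ has sum zero, so
$$
\|vG^d\|_1=\|v(G^d-\eta J)\|_1\le(1-\eta)\|v\|_1.
$$
Finally, $v=(\mu-\mu G^d)+vG^d$ gives $\eta\|v\|_1\le2d^2\delta$. The claim follows from $d\le N$. ∎

## 5. A by-product: a convergence rate

The absence of a rate is listed as a limitation in [1]. For ordinary empirical averages, the same argument gives one. This section is not needed for the theorem.

**Corollary.** Let $\alpha_k=1/(k+1)$. There is a constant $C$, depending only on the game, $\tau$ and the revision rule, such that for each $n\ge1$ and $\gamma\in(0,1)$, with probability at least $1-\gamma$,
$$
\mathrm{TNG}(\pi_n)\le c+C\left(\frac{1+\log n}{n}+\sqrt{\frac{\log(1/\gamma)}{n}}\right).
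$$

*Proof.* Multiplying (4) by $k+1$ and summing gives $nL(\pi_n)\le\sum_{k<n}g_k$. By Step 2, this is at most $nc$ plus the sum of (5) over all teams and $1\le k\le n$.

The first brackets contribute $O(1)$. For the functions $f_\pi$ used in Step 2, the map $h_\pi=K_\pi^{-1}f_\pi$ is smooth and hence Lipschitz on $\Pi$. So the second brackets contribute $O(1+\log n)$.

The third brackets sum to a martingale $S_n$ with $S_0=0$ and increments bounded by a constant $C'$. The Azuma–Hoeffding inequality, $\Pr(S_n\ge t)\le\exp(-t^2/(2nC'^2))$ for $t>0$, completes the proof. ∎

## References

These are cited from memory, for credit and comparison. None of their results is assumed in the proofs.

1. A. S. Dönmez, Y. Arslantaş and M. O. Sayin. Team-Fictitious Play for Reaching Team-Nash Equilibrium in Multi-team Games. *NeurIPS*, 2024. arXiv:2402.02147.
2. L. Blume. The statistical mechanics of strategic interaction. *Games and Economic Behavior*, 1993.
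3. M. Benaïm, J. Hofbauer and S. Sorin. Stochastic approximations and differential inclusions. *SIAM Journal on Control and Optimization*, 2005.
4. A. Benveniste, M. Métivier and P. Priouret. *Adaptive Algorithms and Stochastic Approximations*. Springer, 1990.
5. J. Hofbauer and W. Sandholm. On the global convergence of stochastic fictitious play. *Econometrica*, 2002.
6. A. Kalai and S. Vempala. Efficient algorithms for online decision problems. *Journal of Computer and System Sciences*, 2005.
7. C. Andrieu and É. Moulines. On the ergodicity properties of some adaptive MCMC algorithms. *Annals of Applied Probability*, 2006.
8. G. H. Hardy. *Divergent Series*, Chapter III. Oxford University Press, 1949.
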